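\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\JK}{\operatorname{JK}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Elliptic hypergeometric integrals as sums of infinite series]
{Elliptic hypergeometric integrals\\ as sums of infinite series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To a balanced elliptic hypergeometric integral of any dimension we attach a vector which measures the decay of its integrand. For almost all bases and parameters we prove that, if this vector avoids finitely many hyperplanes, the integral is an absolutely convergent sum of residues and a finite bilinear combination of infinite elliptic hypergeometric series. This establishes the holomorphic block factorization of four-dimensional superconformal indices. Integrals on root systems, whose decay vector is zero, are Abel limits of such combinations. For the elliptic beta integral we show that the limit cannot be avoided. We also deduce the evaluation of this integral and its $A_n$ extensions from an identity for infinite series.
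\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Barnes, summation of residues has been the standard way to pass from hypergeometric integrals to hypergeometric series. It works equally well for $q$-hypergeometric functions \cite{GR}. At the elliptic level the terminating series were found by Frenkel and Turaev \cite{FT} and the integrals by Spiridonov \cite{S01,S03}. The integrals now have a large theory on root systems \cite{Rains}, and they compute superconformal indices of four-dimensional gauge theories \cite{DO}. Their relation to infinite series has remained largely formal.

The poles of an elliptic hypergeometric integrand form double progressions $tp^aq^b$. The formal sum of residues splits into products of two infinite series, with the roles of the bases $p$ and $q$ interchanged. In physics this is the holomorphic block factorization, derived for unitary gauge groups by Yoshida, Peelaers, and Nieri and Pasquetti \cite{Y,Pe,NP}. There are two obstacles to a proof. The series have small denominators, and the poles accumulate at the point to which the contour has to be shrunk.

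Krotkov and Spiridonov \cite{KS} found convergence criteria for the series when the powers of $q$ lie on a closed geodesic of $\CC^\times/p^\ZZ$. They asked whether the elliptic beta integral and its multidimensional versions follow from identities for infinite series. Spiridonov \cite{S24} then expanded the elliptic beta integral formally in twelve $_{10}V_9$ series. He pointed out that such expansions have no rigorous meaning for general parameters, and left open whether the twelve series can converge together. The closest work to ours is by van Leuven, Mathieson and Roy \cite{LMR}. For the group $SU(2)$ they argued that the plain sum of residues diverges, and that fixing the Weyl symmetry gives a convergent, but not factorized, sum. In higher rank they computed a $p=0$ example for $SU(3)$. The Bethe Ansatz formula \cite{BM,GKY} uses different poles and needs $p^a=q^b$.

In this paper we justify the passage from integrals to series in every dimension and for every balanced integrand $\Delta$. Its growth is governed by a single vector $\xi\in\RR^n$. Our main result, Theorem 7, states that for almost all $p$, $q$ and parameters, and for $\xi$ outside finitely many hyperplanes,
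$$
\int_{|z_j|=1}\Delta(z)\prod_{j=1}^n\frac{dz_j}{2\pi i z_j}=\sum_{r=1}^{R}C_r\,E_r(q,p)\,\widetilde E_r(p,q).
$$
Here $E_r$ and $\widetilde E_r$ are explicit absolutely convergent infinite elliptic hypergeometric series. Where the poles are degenerate, they are termwise derivatives of such series.

Integrals on root systems have $\xi=0$. This class includes the index of any anomaly-free gauge theory with a semisimple gauge group. Theorem 8 expresses each such integral as a convergent sum of residues and as an Abel limit of bilinear combinations. Theorem 9 treats univariate integrals for all $p$ and $q$, with no arithmetic assumption. It shows that the expansion of \cite{S24} never converges absolutely. In the last section we answer the question of \cite{KS} by deriving the elliptic beta integral, and the $A_n$ transformation of Rains, from a series identity. For $n>1$ we need a Diophantine condition throughout, and the case $p^a=q^b$ is not covered.

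The proof has two parts. The first is an estimate of the elliptic gamma function, based on equidistribution as in \cite{HL,KS}. The second is a multidimensional Jordan lemma which allows arbitrary intersections of the polar hypersurfaces. For Mellin--Barnes integrals of ordinary gamma functions, results of this kind are given in \cite{PTZ,AL}.

\section{Elliptic hypergeometric integrals and series}

Fix $0<|p|,|q|<1$ and put $P=-\log|p|$, $Q=-\log|q|$. We use the functions
\begin{gather*}
(x;p)_\infty=\prod_{j\ge0}(1-xp^j),\qquad \theta(x;p)=(x;p)_\infty(p/x;p)_\infty,\\
\theta(x;p;q)_m=\prod_{j=0}^{m-1}\theta(xq^j;p),\qquad
\Gamma(x)=\prod_{a,b\ge0}\frac{1-x^{-1}p^{a+1}q^{b+1}}{1-xp^aq^b},
\end{gather*}
and write $\Gamma(tx^{\pm1})=\Gamma(tx)\Gamma(t/x)$. They satisfy
\begin{gather}
\theta(p^kx;p)=(-x)^{-k}p^{-\binom k2}\theta(x;p),\qquad \theta(1/x;p)=\theta(px;p),\label{quasi}\\
\Gamma(qx)=\theta(x;p)\Gamma(x),\qquad \Gamma(px)=\theta(x;q)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1.\label{gamma}
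\end{gather}
In particular $1/\Gamma(x^{\pm1})=\theta(x;p)\theta(1/x;q)$. As $x\to1$, the product $(1-x)\Gamma(x)$ tends to $1/\omega$, where $\omega=(p;p)_\infty(q;q)_\infty$.

For $z\in(\CC^\times)^n$ and $w,\lambda\in\ZZ^n$ let
$$
z^w=\prod_j z_j^{w_j},\qquad q^\lambda z=(q^{\lambda_j}z_j)_j,\qquad \rho=\rho(z)=(-\log|z_j|)_j\in\RR^n .
$$
We denote by $I(f)$ the mean value of $f$ over the torus $\rho=0$. Our integrands are
\begin{equation}
\Delta(z)=z^k\prod_j\theta(x_jz^{m_j};p)\prod_l\theta(y_lz^{m'_l};q)\prod_{i=1}^N\Gamma(t_iz^{-w_i}).
\label{Delta}\end{equation}
The products are finite, $k\in\ZZ^n$, $x_j,y_l\in\CC^\times$ and $0<|t_i|<1$. The vectors $m_j,m'_l,w_i\in\ZZ^n$ are nonzero, and the $w_i$ span $\RR^n$. Gamma functions in the denominator are included by \eqref{gamma}.

We call $\Delta$ \emph{balanced} if
\begin{equation}
\Delta(q^\lambda p^\mu z)\,\Delta(z)=\Delta(q^\lambda z)\,\Delta(p^\mu z),\qquad \lambda,\mu\in\ZZ^n.
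\label{bal}\end{equation}
Equivalently, each ratio $\Delta(q^\lambda z)/\Delta(z)$ is invariant under $z\to p^\mu z$. This is the defining property of elliptic hypergeometric integrals \cite{S03}, and in gauge theory it is the cancellation of anomalies \cite{SV}. It also says that $\sum_\lambda\Delta(q^\lambda z)/\Delta(z)$ is an elliptic hypergeometric series with base $q$ and nome $p$.

Condition \eqref{bal} is easy to test. If the shifts send the argument $x$ of a factor to $q^ap^bx$, then $\Gamma(x)$, $\theta(x;p)$ and $\theta(x;q)$ contribute
\begin{equation}
(-x)^{-ab}q^{-b\binom a2}p^{-a\binom b2},\qquad q^{-ab},\qquad p^{-ab},
\label{test}\end{equation}
respectively, to the quotient of the two sides. So balancing does not depend on $k$, $x_j$, $y_l$.

Next we separate the polynomial part of $\log|\Delta|$. Put
$$
g_p(s)=\frac{s^2}{2P}+\frac s2+\frac P{12},\qquad
F(s)=\frac{(P^2+Q^2)y-4y^3}{24PQ},\quad y=s+\frac{P+Q}2,
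$$
and define $g_q$ by replacing $P$ with $Q$. Then $g_p(s-P)-g_p(s)=-s$, $F(s-Q)-F(s)=g_p(s)$ and $F(s-P)-F(s)=g_q(s)$. Let
$$
G_p(x)=\log|\theta(x;p)|-g_p(\log|x|),\qquad \gamma(x)=\log|\Gamma(x)|-F(\log|x|).
$$
By \eqref{quasi} and \eqref{gamma},
\begin{equation}
G_p(px)=G_p(x),\qquad \gamma(qx)=\gamma(x)+G_p(x).
\label{cocycle}\end{equation}
Thus $G_p$ is a function on the curve $\CC^\times/p^\ZZ$. It is bounded above, and its only singularity is a logarithmic one at $x=1$. Its mean value is zero, since $\log|\theta(x;p)|$ has mean zero on each circle in $|p|<|x|<1$ and $\int_{-P}^0g_p=0$. Define the polynomial
\begin{align*}
L(\rho)={}&-\ip k\rho+\sum_jg_p(\log|x_j|-\ip{m_j}\rho)+\sum_lg_q(\log|y_l|-\ip{m'_l}\rho)\\
&+\sum_iF(\log|t_i|+\ip{w_i}\rho).
\end{align*}

\textbf{Lemma 1}. If $\Delta$ is balanced, then $L(\rho)=L(0)-\ip\xi\rho$ for some $\xi\in\RR^n$.

\smallskip
\textit{Proof}. The function $\log|\Delta|-L$ is a sum of values of $G_p$, $G_q$ and $\gamma$. By \eqref{cocycle} each summand is annihilated by the product of the difference operators for $z\to q^\lambda z$ and $z\to p^\mu z$. By \eqref{bal} the same is true of $\log|\Delta|$. Hence
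$$
L(\rho+Q\lambda+P\mu)-L(\rho+Q\lambda)-L(\rho+P\mu)+L(\rho)=0
$$
for all integer $\lambda,\mu$. Since $L$ is a polynomial, this holds for all real $\lambda,\mu$, and $L$ is affine. \hfill$\Box$

\medskip
We call $\xi$ the \emph{decay vector} of $\Delta$. In gauge theory it plays the role of the Fayet--Iliopoulos parameter. A \emph{wall} is a linear hyperplane of $\RR^n$ spanned by some of the $w_i$; for $n=1$ it is the origin. Let $\delta(\xi)$ be the distance from $\xi$ to the union of the walls. We call $\xi$ \emph{regular} if $\delta(\xi)>0$.

The small denominators are controlled by the following condition.

\medskip
\noindent(D) \emph{The bases $p,q$ are multiplicatively independent. For every $t$ in the group generated by $t_1,\dots,t_N$ there is $A>0$ such that, for all $a,b\in\ZZ$, each of the numbers $|tp^aq^b-1|$ and $\big||tp^aq^b|-1\big|$ is either zero or at least $(2+|a|+|b|)^{-A}$.}

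\medskip
By Baker's theorem \cite[Theorem 3.1]{Baker}, (D) holds for all algebraic $p,q,t_i$ with $p,q$ multiplicatively independent. It also holds almost everywhere on any family cut out by monomial relations between the $t_i$, $p$ and $q$, such as balancing conditions. Indeed, let $P/Q$ be irrational and not a Liouville number. On a component of the family, either $\log|t|\in\mathbb QP+\mathbb QQ$, or $\log|t|$ is a nonconstant affine function of the logarithmic coordinates and the Borel--Cantelli lemma applies. In both cases we get the bound for the modulus, and $|tp^aq^b|=1$ for at most one pair $(a,b)$. The other bound follows from $|y-1|\ge\big||y|-1\big|$.

Finally, we call the pair $(p,q)$ \emph{dense} if the powers of $q$ are dense in $\CC^\times/p^\ZZ$. Almost all pairs are dense. Below, $K$, $A$ and $c$ denote positive constants whose values may change.

\section{Growth of the elliptic gamma function}

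We use the flat metric $|dx/x|$ on $\CC^\times$. Let $d(x)$ be the distance from $x$ to the set of poles $p^{-a}q^{-b}$, $a,b\ge0$, of $\Gamma$.

\medskip
\textbf{Lemma 2}. Assume (D). There are $\kappa$ and $K$, depending only on $p$ and $q$, such that
\begin{equation}
\gamma(x)\le\kappa\,\big|\log|x|\big|+\log^+\frac1{d(x)}+K,\qquad x\in\CC^\times.
\label{stirling}\end{equation}
If $(p,q)$ is dense, then for every $\kappa>0$ this holds with some $K$.

\smallskip
\textit{Proof}. Let $\|x\|$ be the distance from $x$ to $p^\ZZ$. For $r>0$ the function $G^{r}=\max(G_p,\log r)$ is continuous on $\CC^\times/p^\ZZ$, and
$$
0\le G^r(x)-G_p(x)\le\log^+\frac{K_0r}{\|x\|}
$$
with $K_0$ independent of $r$.

By (D) we have $\|q^j\|\ge cj^{-A}$ for $j\ge1$. Two indices $j$ with $\|xq^j\|<s$ therefore differ by at least $(c/2s)^{1/A}$. So the number $\nu(s)$ of such indices in $[0,m)$ is at most $1+m(2s/c)^{1/A}$. It is zero for $s\le s_0:=\min_{0\le j<m}\|xq^j\|$. Hence
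\begin{equation}
\sum_{j=0}^{m-1}(G^r-G_p)(xq^j)\le\int_0^{K_0r}\nu(s)\frac{ds}s\le\log^+\frac{K_0r}{s_0}+mA\Big(\frac{2K_0r}c\Big)^{1/A}.
\label{sing}\end{equation}
Also $|\sum_{j<m}G^r(xq^j)|\le m\sup|G^r|$. It follows that for some $\eta$, and for all $x$ and $m$,
\begin{equation}
-\eta m-K-\log^+\frac1{s_0}\le\sum_{j=0}^{m-1}G_p(xq^j)\le\eta m+K.
\label{birk}\end{equation}

If $(p,q)$ is dense, then by Weyl's theorem the averages of $G^r$ along the orbits converge to its mean value, uniformly in $x$. As $r\to0$, this mean value tends to zero, and so does the coefficient of $m$ in \eqref{sing}. In this case \eqref{birk} holds for every $\eta>0$.

The function $\gamma$ is bounded on the annulus $-Q-P/2\le\log|x_0|\le-P/2$, which contains no zeros or poles of $\Gamma$. Write $x=x_0q^{\pm m}$ with $x_0$ in this annulus and $0\le m\le|\log|x||/Q+K$. For $x=x_0q^m$, formula \eqref{cocycle} gives
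$$
\gamma(x)=\gamma(x_0)+\sum_{j<m}G_p(x_0q^j),
$$
and we use the upper bound in \eqref{birk}. For $x=x_0q^{-m}$ it gives
$$
\gamma(x)=\gamma(x_0)-\sum_{j<m}G_p(xq^j),
$$
and we use the lower bound. Here $\log|xq^j|\ge-P/2$ for $j<m$. So the distance from $xq^j$ to $p^{-a}$ is at least $P/2$ if $a<0$, and at least $d(x)$ if $a\ge0$. Thus $s_0\ge\min(P/2,d(x))$, and \eqref{stirling} follows with $\kappa=\eta/Q$. \hfill$\Box$

\medskip
Let $\kappa(p,q)$ be the infimum of the $\kappa>0$ for which \eqref{stirling} holds with some $K$, and put
$$
\kappa_\Delta=\kappa(p,q)\sum_{i=1}^N|w_i|.
$$
For dense pairs $\kappa_\Delta=0$. Since $G_p$ and $G_q$ are bounded above, Lemmas 1 and 2 show that a balanced integrand $f=\Delta$ satisfies
\begin{equation}
|f(z)|\le K\,e^{-\ip\xi\rho+\varepsilon|\rho|}\prod_{i=1}^N\max\Big(1,\frac1{d(t_iz^{-w_i})}\Big)
\label{bound}\end{equation}
for every $\varepsilon>\kappa_\Delta$.

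\section{Convergence of the sum of residues}

In this section we assume (D). We let $f$ be any meromorphic function on $(\CC^\times)^n$ satisfying \eqref{bound} for some $\xi$ and some $\varepsilon$ with $0\le\varepsilon<\delta(\xi)$. Its poles lie on the \emph{polar hypersurfaces} $z^{w_i}=t_ip^aq^b$, $a,b\ge0$.

We write $\Cone(W)$ for the set of nonnegative combinations of the vectors of $W$. For $W\subset\{\pm w_i\}$ we have the implication
\begin{equation}
\xi\in\Cone(W),\quad \ip w\rho\ge0\ \text{ for all } w\in W\quad\Longrightarrow\quad\ip\xi\rho\ge\delta(\xi)|\rho|.
\label{cone}\end{equation}
Indeed, the regular vector $\xi$ lies in the cone of a basis contained in $W$. The boundary of that cone lies in the walls, so the cone contains $\xi-\delta(\xi)\rho/|\rho|$.

Let us recall the Jeffrey--Kirwan residue \cite{JK,BV}. Let $W\subset\{w_i\}$ lie in an open half-space. Consider the rational functions of $\zeta\in\CC^n$ whose denominators are products of the forms $\ip w\zeta$, $w\in W$. There is a unique linear functional $\JK^W$ on this space with the following properties.
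\begin{itemize}
\item It vanishes on homogeneous functions of degree other than $-n$.
\item It vanishes on fractions for which the vectors occurring in the denominator do not span $\RR^n$.
\item For a basis $B\subset W$, its value on $1/\prod_{w\in B}\ip w\zeta$ is $1/|\det B|$ if $\xi\in\Cone(B)$, and $0$ otherwise.
\end{itemize}
It is applied to a germ with such a denominator by taking the homogeneous component of degree $-n$.

For a point $u$, let $W(u)$ consist of those $w_i$ for which $t_iu^{-w_i}$ is a pole of $\Gamma$. These vectors satisfy $\ip{w_i}{\rho(u)}>0$, so we can define
$$
\JK_uf=\JK^{W(u)}f(ue^\zeta),\qquad ue^\zeta=(u_je^{\zeta_j})_j.
$$
This number vanishes unless $\xi\in\Cone(W(u))$. We call such points $u$ the \emph{$\xi$-poles}. For $n=1$ and $\xi>0$ the numbers $\JK_uf$ are the residues of $f(z)/z$ in the unit disc.

A $\xi$-pole solves a system $z^{w_i}=t_ip^{a_i}q^{b_i}$, where $w_i$ runs over a basis. The shifts $z\to q^\lambda p^\mu z$ reduce the vectors $(a_i)$ and $(b_i)$ modulo a sublattice of finite index. So the $\xi$-poles lie in finitely many orbits of these shifts. We choose one $\xi$-pole in each orbit and call the resulting finite set $\mathcal U$.

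For $u\in\mathcal U$ let $T_u$ be the set of $i$ such that $t_iu^{-w_i}=p^{-a_i}q^{-b_i}$ with integers $a_i,b_i$. Put
\begin{gather*}
D_u(\zeta)=\prod_{i\in T_u}\ip{w_i}\zeta,\\
S(\lambda)=\{i\in T_u:\ip{w_i}\lambda\ge-b_i\},\qquad \widetilde S(\mu)=\{i\in T_u:\ip{w_i}\mu\ge-a_i\}.
\end{gather*}
For a set of indices $S$ we write $w_S=\{w_i:i\in S\}$. Then
\begin{equation}
W(q^\lambda p^\mu u)=w_{S(\lambda)\cap\widetilde S(\mu)}.
\label{W}\end{equation}
We call $\lambda$ \emph{effective} if $\xi\in\Cone(w_{S(\lambda)})$, and $\mu$ effective if $\xi\in\Cone(w_{\widetilde S(\mu)})$. If $q^\lambda p^\mu u$ is a $\xi$-pole, then both $\lambda$ and $\mu$ are effective. In particular $\lambda=0$ and $\mu=0$ are effective.

\medskip
\textbf{Lemma 3}. For $u\in\mathcal U$ the function $D_u(\zeta)f(q^\lambda p^\mu ue^\zeta)$ is holomorphic at $\zeta=0$. Each of its Taylor coefficients is absolutely summable over all effective $\lambda$ and $\mu$. In particular, the sum of $\JK_uf$ over all $\xi$-poles converges absolutely.

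\smallskip
\textit{Proof}. Some power of $t_iu^{-w_i}$ lies in the group generated by $p,q,t_1,\dots,t_N$. So (D) implies that $t_iu^{-w_i}p^aq^b$ either equals $1$ or is at distance at least $(2+|a|+|b|)^{-A}$ from $1$.

Put $R=2+|\lambda|+|\mu|$ and let $|\zeta|\le R^{-A}$, with $A$ large. The argument of the $i$-th factor in \eqref{bound} is then at distance at least $R^{-A}$ from the poles of $\Gamma$, with at most one exception. The exception occurs only for $i\in T_u$, and the distance to that pole is $|\ip{w_i}\zeta|$. Hence our function is bounded, and therefore holomorphic, in this ball. By Cauchy's inequalities, a given Taylor coefficient is at most
$$
KR^{A'}\exp\big(-\ip\xi{Q\lambda+P\mu}+\varepsilon|Q\lambda+P\mu|\big).
$$

If $\lambda$ is effective, choose a basis in $w_{S(\lambda)}$ whose cone contains $\xi$. Let $\lambda_0$ solve $\ip{w_i}{\lambda_0}=-b_i$ for the vectors of this basis. Applying \eqref{cone} to $\lambda-\lambda_0$ gives $\ip\xi\lambda\ge\delta(\xi)|\lambda|-K$. The same holds for $\mu$. Since $\varepsilon<\delta(\xi)$, the coefficients decay exponentially.

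Finally, by \eqref{W} the residue at $q^\lambda p^\mu u$ is one of finitely many linear functionals of the Taylor coefficients of degree $|T_u|-n$. \hfill$\Box$

\medskip
It remains to show that no other term contributes to the integral. Instead of moving the contour one variable at a time, we write the integral as an infinite signed sum of integrals over tori.

Let $\mathcal A$ be the locally finite arrangement of the hyperplanes
$$
\pm\ip{w_i}\rho=-\log|t_i|+aP+bQ,\qquad a,b\ge0,
$$
in $\RR^n$. It contains the images of the polar hypersurfaces. Both signs are taken so that all its cells, which are relatively open convex polyhedra, are bounded. The origin lies in a chamber (an open cell) $C_0$. For a chamber $C$, let $J(C)$ be the mean value of $f$ over a torus $\rho(z)=\mathrm{const}\in C$. By Cauchy's theorem it depends only on $C$, and $J(C_0)=I(f)$.

Write each $H\in\mathcal A$ as $\ip{w_H}\rho=c_H$ with $w_H\in\{\pm w_i\}$ and $c_H>0$. Let $h_H$ be the indicator function of the open half-space $\ip{w_H}\rho>c_H$. For a cell $\sigma$, let $\sigma^0$ be the chamber entered from $\sigma$ by moving slightly towards the origin. It is characterized by $h_H(\sigma^0)=h_H(\sigma)$ for all $H$.

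Since $\xi$ is regular, $\ip\xi\rho$ is not constant on any edge of $\mathcal A$. So on the closure of $\sigma$ it has its minimum at a unique vertex $v(\sigma)$. For a vertex $v$ and a function $\phi$ on the chambers, put
$$
\mathcal R_v\phi=\sum_{\sigma:\ v(\sigma)=v}(-1)^{\dim\sigma}\phi(\sigma^0).
$$
The idea of grouping the terms of the Brianchon--Gram relation by their extreme vertex is taken from Haase \cite{Haase}.

\medskip
\textbf{Lemma 4}. (a) Let $1_C$ be the indicator function of a chamber $C$. Then $\sum_v\mathcal R_v1_C$ equals $1$ if $C=C_0$, and $0$ otherwise.

(b) Let $B$ be any set of hyperplanes of $\mathcal A$ through $v$. Then $\mathcal R_v\prod_{H\in B}h_H$ equals $(-1)^n$ if $\xi\in\Cone(w_H:H\in B)$, and $0$ otherwise.

\smallskip
\textit{Proof}. The Brianchon--Gram relation states that the indicator function of the polytope $\overline C$ is $\sum_\sigma(-1)^{\dim\sigma}1_{\mathrm{Tan}(\sigma)}$. Here $\sigma$ runs over the nonempty faces and $\mathrm{Tan}(\sigma)$ is the tangent cone of $\overline C$ along $\sigma$. The origin lies in $\mathrm{Tan}(\sigma)$ exactly when $\sigma^0=C$. Evaluating the relation at the origin gives (a).

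For (b), let $\chi$ be the Euler characteristic with compact supports. It is additive, and it equals $(-1)^d$ on a nonempty relatively open convex polyhedron of dimension $d$. Let $X$ be a relatively open convex polyhedral cone, and $X^+=X\cap\{\ip\xi\rho\ge0\}$. If $\xi$ takes both signs on $X$, then $X^+$ consists of two cells of consecutive dimensions, so $\chi(X^+)=0$. If $\xi$ is negative on $X$, then $X^+$ is empty. If $\xi$ is nonnegative on $X$, then $\chi(X^+)=(-1)^{\dim X}$.

Apply this to the cone $X_\sigma$ spanned by $\sigma-v$, for each cell $\sigma$ adjacent to $v$. We find that $\chi(X_\sigma^+)=(-1)^{\dim\sigma}$ if $v(\sigma)=v$, and $\chi(X_\sigma^+)=0$ otherwise. By additivity,
$$
\mathcal R_v\prod_{H\in B}h_H=\chi(X^+),\qquad X=\{\rho:\ip{w_H}\rho>0\text{ for all }H\in B\}.
$$
This cone $X$ is open, and it is nonempty because it contains $v$. By Farkas' lemma, $\xi$ is nonnegative on it exactly when $\xi\in\Cone(w_H:H\in B)$. \hfill$\Box$

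\medskip
\textbf{Lemma 5}. For every vertex $v$ we have $\mathcal R_vJ=\sum_{\rho(u)=v}\JK_uf$.

\smallskip
\textit{Proof}. Near the torus $\rho(z)=v$ we have $f=\Phi/\prod_jf_j$, where $\Phi$ is holomorphic. The finitely many functions $f_j=1-c_jz^{-w_j}$ are the equations of the polar hypersurfaces meeting this torus. Both sides of the claim make sense, and are linear, on all fractions $\Phi/\prod_{j\in B}f_j^{m_j}$ with $m_j>0$.

We first reduce to linearly independent $w_j$, $j\in B$, by the method of Leinartas \cite{Lei}. If these vectors are dependent, then some nontrivial product $\prod_{j\in B}(1-f_j)^{e_j}$ is constant. This gives a polynomial relation between the $f_j$. Divide it by its smallest term in the graded lexicographic order, with exponent $\alpha$. It becomes
$$
1=\sum_{\beta>\alpha}C_\beta\prod_{j\in B}f_j^{\beta_j-\alpha_j}.
$$
Multiplying our fraction by this identity replaces the exponent $m$ by the smaller exponents $m+\alpha-\beta$. After finitely many steps each term has lost one of the $f_j$ from its denominator. The reduction follows by induction on $|B|$.

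Now let the $w_j$, $j\in B$, be independent, and let $h_j$ be the corresponding functions $h_H$. On the chambers adjacent to $v$, the integral $J$ depends only on the values of the $h_j$. So it is a multilinear polynomial in them. By Lemma 4(b) and the regularity of $\xi$, we have $\mathcal R_vJ=0$ unless the $w_j$ form a basis whose cone contains $\xi$. The same is true of the residues $\JK_u$.

In the remaining case, $\mathcal R_vJ$ is $(-1)^n$ times the coefficient of $\prod_jh_j$. That is,
$$
\mathcal R_vJ=\sum_{h\in\{0,1\}^B}(-1)^{\sum_jh_j}J(h).
$$
The map $z\mapsto y=(z^{w_j}/c_j)_{j\in B}$ is an unramified covering of degree $\mathsf d=|\det(w_j)|$, and $h_j=1$ means $|y_j|<1$. So the alternating sum is the iterated residue at $y=(1,\dots,1)$ of $\bar f(y)/y_1\cdots y_n$, where $\bar f$ is the average of our fraction over the fibre. Near a point $u$ of this fibre, use the coordinates $s_j=\log y_j=\ip{w_j}\zeta$. The contribution of $u$ is $1/\mathsf d$ times the coefficient of $1/s_1\cdots s_n$ in the fraction, which is its residue $\JK_u$. At all other points of the torus the denominator does not span, and $\JK_u$ vanishes. \hfill$\Box$

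\medskip
We can now prove the multidimensional Jordan lemma.

\medskip
\textbf{Theorem 6}. Assume (D), and let $f$ satisfy \eqref{bound} with $0\le\varepsilon<\delta(\xi)$. Then
\begin{equation}
I(f)=\sum_u\JK_uf,
\label{jordan}\end{equation}
where the sum runs over all $\xi$-poles and converges absolutely.

\smallskip
\textit{Proof}. We first estimate $J(C)$ for a chamber $C$ adjacent to a vertex $v$. Let $H$ be a hyperplane of $\mathcal A$ within distance $1$ of $v$. A fixed integer multiple of $\ip{w_H}v-c_H$ has the form $\log|tp^aq^b|$. Here $t$ belongs to a fixed finite subset of the group in (D), and $a,b=O(1+|v|)$. So, by (D), either $H$ passes through $v$ or its distance from $v$ is at least $c(1+|v|)^{-A}$.

Only finitely many cones occur as tangent cones of chambers at vertices. Hence $C$ contains a point within distance $1$ of $v$ whose distance from $\mathcal A$ is at least $c(1+|v|)^{-A}$. Integrating \eqref{bound} over the corresponding torus, we get
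\begin{equation}
|J(C)|\le K(1+|v|)^{A}e^{-\ip\xi v+\varepsilon|v|}.
\label{JC}\end{equation}

On the chambers adjacent to $v$, any function is a polynomial in the $h_H$ with $H\ni v$. By Lemma 4(b), $\mathcal R_v=0$ unless $\xi\in\Cone(w_H:H\ni v)$. In that case $\ip\xi v\ge\delta(\xi)|v|$ by \eqref{cone}, because $\ip{w_H}v=c_H>0$.

There are $O(R^{2n})$ vertices with $|v|\le R$, and each is adjacent to a bounded number of cells. Together with \eqref{JC}, this shows that the double series $\sum_{v,C}J(C)\,\mathcal R_v1_C$ converges absolutely. Summing first over $v$ gives $J(C_0)=I(f)$, by Lemma 4(a). Summing first over $C$ gives $\sum_v\mathcal R_vJ$, which is the right-hand side of \eqref{jordan} by Lemma 5. The absolute convergence of that side was proved in Lemma 3. \hfill$\Box$

\section{Factorization into infinite series}

Now take $f=\Delta$ balanced, with decay vector $\xi$. For $u\in\mathcal U$ and $S,S'\subset T_u$, consider the elliptic hypergeometric series
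\begin{equation}
E_{u,S}(\zeta)=\sum_{\lambda:\ S(\lambda)=S}\frac{\Delta(q^\lambda ue^\zeta)}{\Delta(ue^\zeta)},\qquad
\widetilde E_{u,S'}(\zeta)=\sum_{\mu:\ \widetilde S(\mu)=S'}\frac{\Delta(p^\mu ue^\zeta)}{\Delta(ue^\zeta)}.
\label{E}\end{equation}
The first has base $q$ and nome $p$, and the second has base $p$ and nome $q$. Each is summed over the lattice points of a polyhedron.

The germ $\Delta(ue^\zeta)$ is a nonvanishing holomorphic function times a product of integer powers of linear forms. So the terms in \eqref{E} have a common denominator which is a product of linear forms. The sums are understood separately for each Taylor coefficient of the numerator.

\medskip
\textbf{Theorem 7}. Let $\Delta$ be balanced and assume (D). Suppose that $(p,q)$ is dense and $\xi$ is regular or, more generally, that $\delta(\xi)>\kappa_\Delta$. Then
\begin{equation}
I(\Delta)=\sum_{u\in\mathcal U}\ \sum_{S,S'}\JK^{w_{S\cap S'}}\Big(\Delta(ue^\zeta)\,E_{u,S}(\zeta)\,\widetilde E_{u,S'}(\zeta)\Big).
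\label{main}\end{equation}
The inner sum is over the values $S$ of $S(\lambda)$ and $S'$ of $\widetilde S(\mu)$ such that $\xi\in\Cone(w_{S\cap S'})$. All Taylor coefficients of these series converge absolutely, and only finitely many of them enter \eqref{main}. Thus $I(\Delta)$ is a finite sum of products of two convergent series.

\smallskip
\textit{Proof}. Choose $\kappa_\Delta<\varepsilon<\delta(\xi)$, so that \eqref{bound} holds and Theorem 6 applies. By \eqref{W}, the $\xi$-poles are exactly the points $q^\lambda p^\mu u$ with $u\in\mathcal U$, $S(\lambda)=S$ and $\widetilde S(\mu)=S'$, for the pairs $S,S'$ in the statement. Each occurs once, because $p$ and $q$ are multiplicatively independent.

Put $A_\lambda=D_u(\zeta)\Delta(q^\lambda ue^\zeta)$ and $B_\mu=D_u(\zeta)\Delta(p^\mu ue^\zeta)$. By Lemma 3 with $\mu=0$, and then with $\lambda=0$, the Taylor coefficients of $A_\lambda$ and of $B_\mu$ are absolutely summable. This proves the convergence of \eqref{E}.

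The balancing condition gives
$$
\Delta(q^\lambda p^\mu ue^\zeta)=\frac{A_\lambda(\zeta)B_\mu(\zeta)}{D_u(\zeta)^2\Delta(ue^\zeta)}.
$$
The denominator is a homogeneous rational function times a nonvanishing holomorphic function, and it does not depend on $\lambda$ or $\mu$. So the component of degree $-n$ is a fixed bilinear function of finitely many Taylor coefficients of $A_\lambda$ and $B_\mu$. For given $S$ and $S'$, this component lies in the finite-dimensional space of fractions of degree $-n$ with denominator $\prod_{i\in S\cap S'}\ip{w_i}\zeta$. On that space the residue is the fixed linear functional $\JK^{w_{S\cap S'}}$. We may therefore sum over $\lambda$ and $\mu$ inside the residue, and \eqref{jordan} becomes \eqref{main}. \hfill$\Box$

\medskip
\textit{Remark}. Suppose that $|T_u|=n$ and that the theta factors in \eqref{Delta} do not vanish at $u$. Then only $S=S'=T_u$ occurs, and the series \eqref{E} have no denominators in $\zeta$. The contribution of $u$ is simply
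\begin{equation}
\JK_u\Delta\cdot E_{u,T_u}(0)\cdot\widetilde E_{u,T_u}(0).
\label{simple}\end{equation}
This is the form in which the factorization appears in \cite{Y,Pe,NP}.

\section{The boundary case $\xi=0$}

Let $\Sigma\subset\ZZ^n$ be a reduced root system of rank $n$. Suppose that its Weyl group $\mathfrak W$ preserves $\ZZ^n$ and the list of pairs $(t_i,w_i)$. Consider a balanced integrand
\begin{equation}
\Delta(z)=\frac{\prod_i\Gamma(t_iz^{-w_i})}{\prod_{\alpha\in\Sigma}\Gamma(z^\alpha)}
=\prod_{\alpha>0}\theta(z^\alpha;p)\theta(z^{-\alpha};q)\prod_i\Gamma(t_iz^{-w_i}).
\label{root}\end{equation}
This class contains the elliptic beta integrals of types I and II. It also contains the index of $\mathcal N=4$ Yang--Mills theory, where the numerator is $\prod_{\alpha\in\Sigma}\prod_{j=1}^3\Gamma(t_jz^\alpha)$ with $t_1t_2t_3=pq$.

Since $g_p(s)+g_q(-s)$ is even, the polynomial $L$ is $\mathfrak W$-invariant. Hence $\xi=0$, and Theorem 7 does not apply directly. There are two ways to create decay without creating poles. The first is to fix the Weyl symmetry, as proposed in \cite{LMR}. The second is to deform the elliptic Weyl denominator:
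$$
\Delta_x(z)=\Delta(z)\prod_{\alpha>0}\frac{\theta(x_\alpha z^\alpha;p)}{\theta(z^\alpha;p)},\qquad x_\alpha\in\CC^\times,\qquad
\xi(x)=\frac1P\sum_{\alpha>0}\log|x_\alpha|\,\alpha .
$$
Only the second preserves the balancing, and hence the factorization.

\medskip
\textbf{Theorem 8}. Let the integrand \eqref{root} be balanced and assume (D).

(a) Let $(p,q)$ be dense. For every regular vector $\xi=\sum_{\alpha>0}c_\alpha\alpha$ with $0<c_\alpha<1$,
$$
I(\Delta)=|\mathfrak W|\sum_u\JK_u\frac{\Delta(z)}{\prod_{\alpha>0}(1-z^{-\alpha})},
$$
where the sum over the $\xi$-poles converges absolutely.

(b) The function $I(\Delta_x)$ is holomorphic for all $x_\alpha\in\CC^\times$. On the nonempty open set $\delta(\xi(x))>\kappa_\Delta$ it is given by the finite bilinear formula \eqref{main}. If $(p,q)$ is dense, $I(\Delta)$ is the limit of this formula as all $x_\alpha\to1$ with $\xi(x)$ regular. For other pairs it is the analytic continuation of the formula to $x_\alpha=1$.

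\smallskip
\textit{Proof}. (a) Put $f=\Delta/\prod_{\alpha>0}(1-z^{-\alpha})$. The Weyl denominator formula gives $\sum_{g\in\mathfrak W}\prod_{\alpha>0}(1-z^{-g\alpha})^{-1}=1$, so $I(\Delta)=|\mathfrak W|\,I(f)$. Since $\theta(1;q)=0$, we have
$$
\Big|\frac{\theta(y;q)}{1-y}\Big|\le Ke^{g_q(\log|y|)}\min(1,|y|^{-1})\le Ke^{g_q(\log|y|)}|y|^{-c_\alpha}.
$$
Take $y=z^{-\alpha}$, so that $|y|=e^{\ip\alpha\rho}$. By Lemma 2, $f$ satisfies \eqref{bound} with the given $\xi$ and any $\varepsilon>0$. Now apply Theorem 6.

(b) The function $\Delta_x$ has the form \eqref{Delta} with the same gamma factors, so $I(\Delta_x)$ is holomorphic in $x$. It is balanced by \eqref{test}. The deformation adds to $L$ the terms
$$
g_p(\log|x_\alpha|-\ip\alpha\rho)-g_p(-\ip\alpha\rho)=-\ip\alpha\rho\,\frac{\log|x_\alpha|}P+\mathrm{const}.
$$
So the decay vector of $\Delta_x$ is $\xi(x)$, which takes every value in $\RR^n$. Now apply Theorem 7. \hfill$\Box$

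\medskip
One may ask whether the limit in (b) is needed. For $n=1$ we can answer this for all bases, with no Diophantine condition.

\medskip
\textbf{Theorem 9}. Let $n=1$ and let $0<|p|,|q|<1$ be arbitrary. Let $\Delta$ be balanced and not a monomial, and suppose that its poles $u$ in $0<|z|<1$ are simple. Let $r_u$ be the residue of $\Delta(z)/z$ at $u$. If $\sum_u|r_u|<\infty$, then
$$
\xi>0\qquad\text{and}\qquad I(\Delta)=\sum_ur_u .
$$

\textit{Proof}. Write $[\phi]_R$ for the mean value of $\phi$ over the annulus $R<\rho<R+P$, with respect to $d\rho\,d\!\arg z$. Each such annulus is a fundamental domain for $z\to pz$. By \eqref{cocycle} and the vanishing mean of $G_p$, the continuous function $[\gamma]_R$ has period $Q$, so it is bounded. Likewise $[\,|\gamma|\,]_R=O(1+|R|)$. The map $z\mapsto tz^{-w}$ sends our annulus onto a union of $|w|$ annuli of the same kind. Hence, as $R\to+\infty$,
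\begin{equation}
[\log|\Delta|]_R=-\xi R+O(1),\qquad [\log^+|\Delta|]_R=O(R).
\label{means}\end{equation}

Put $\Pi(z)=\sum_ur_uz/(z-u)$. The means $[\,|z/(z-u)|\,]_R$ are bounded uniformly in $u$ and $R$, and they tend to zero for each fixed $u$. Therefore $[\,|\Pi|\,]_R\to0$.

The function $\Phi=\Delta-\Pi$ is holomorphic in $0<|z|\le1$, and $[\log^+|\Phi|]_R=O(R)$. Since $\log^+|\Phi|$ is subharmonic, it is $O(R)$ on the middle circle of the annulus. So $\Phi$ has at most a pole at $z=0$.

Suppose that $\Phi(z)=Cz^{-m}(1+O(z))$ with $C\ne0$ and $m\ge0$. Then $[\,|z^m\Delta-C|\,]_R\to0$. So the function $q^m\Delta(qz)/\Delta(z)$ tends to $1$ in measure on the annuli. It is invariant under $z\to pz$, and hence equals $1$ identically. Thus $z^m\Delta$ is invariant under $z\to qz$. Since it tends to $C$ in mean, it equals $C$. Then $\Delta$ is a monomial, contrary to the assumption.

Hence $\Phi$ is holomorphic at the origin and $\Phi(0)=0$. It follows that $I(\Delta)=I(\Pi)=\sum_ur_u$. It also follows that $[\,|\Delta|\,]_R\to0$. By Jensen's inequality $[\log|\Delta|]_R\to-\infty$, and \eqref{means} gives $\xi>0$. \hfill$\Box$

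\medskip
For dense pairs satisfying (D), Theorems 6 and 9 together show that $\xi>0$ is the exact condition for absolute convergence of the univariate sum of residues.

\section{Special cases}

In the examples $p$ and $q$ are multiplicatively independent.

\medskip
$\bullet$ \, The $_rE_{r-1}$-series. Take
$$
\Delta(z)=z^k\prod_{j=1}^r\frac{\Gamma(a_j/z)}{\Gamma(b_j/z)},\qquad\prod_ja_j=\prod_jb_j,\quad|a_j|<1,\quad|b_j|>|pq|.
$$
Assume that none of the ratios $a_j/a_l$ ($j\ne l$) and $a_j/b_l$ lies in $p^\ZZ q^\ZZ$. The integrand is balanced, with
$$
\xi=k+\frac1{2PQ}\sum_{j=1}^r\big(\log^2|a_j|-\log^2|b_j|\big).
$$
Formula \eqref{simple} gives an elliptic version of the expansion of a Barnes integral:
\begin{gather*}
\omega\,I(\Delta)=\sum_{j=1}^ra_j^k\,\frac{\prod_{l\ne j}\Gamma(a_l/a_j)}{\prod_l\Gamma(b_l/a_j)}\,E_j(q,p)\,E_j(p,q),\\
E_j(q,p)=\sum_{m=0}^\infty\prod_{l=1}^r\frac{\theta(qa_j/b_l;p;q)_m}{\theta(qa_j/a_l;p;q)_m}\,q^{km}.
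\end{gather*}
By Theorem 9 it is valid whenever the $2r$ series converge absolutely. For dense pairs satisfying (D), this happens exactly when $\xi>0$.

\medskip
$\bullet$ \, The $_{10}V_9$-series. Take $\Delta(z)=\prod_{j=1}^6\Gamma(t_jz^{\pm1})/\Gamma(z^{\pm2})$ with $t_1\cdots t_6=pq$. Assume that none of the numbers $t_jt_l$ and $t_j/t_l$ ($j\ne l$), $t_j^2$ lies in $p^\ZZ q^\ZZ$. By \eqref{quasi} and \eqref{gamma},
$$
\frac{\Delta(qz)}{\Delta(z)}=\frac{q^2z^2}p\,\frac{\theta(q^2z^2;p)}{\theta(z^2;p)}\prod_{l=1}^6\frac{\theta(t_lz;p)}{\theta(qz/t_l;p)}.
$$
Accordingly, put
$$
V_j(q,p;x,y)=\sum_{m=0}^\infty\frac{\theta(xt_j^2q^{2m};p)}{\theta(t_j^2;p)}\prod_{l=1}^6\frac{\theta(t_jt_l;p;q)_m}{\theta(qt_j/t_l;p;q)_m}\Big(\frac{y\,t_j^2q^{m+1}}p\Big)^m.
$$
For $x=y=1$ this is an infinite $_{10}V_9$ series. It takes the standard form when one parameter $t_l$, $l\ne j$, is divided by $p$.

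The deformation $\theta(z^2;p)\to\theta(xz^2;p)$ has $\xi(x)=2\log|x|/P$. For dense pairs satisfying (D) and $|x|>1$, Theorem 8 gives
\begin{equation}
\omega\,I(\Delta_x)=\sum_{j=1}^6\frac{\prod_{l\ne j}\Gamma(t_lt_j^{\pm1})}{\Gamma(t_j^{-2})}\,V_j(q,p;x,1)\,V_j(p,q;1,x^{-2}).
\label{six}\end{equation}
For these parameters the elliptic beta integral \cite{S01} is therefore equivalent to the nonterminating summation formula
$$
\lim_{\substack{x\to1\\|x|>1}}\ \sum_{j=1}^6\frac{\prod_{l\ne j}\Gamma(t_lt_j^{\pm1})}{\Gamma(t_j^{-2})}\,V_j(q,p;x,1)\,V_j(p,q;1,x^{-2})=2\prod_{j<l}\Gamma(t_jt_l).
$$

At $x=1$ the right-hand side of \eqref{six} is the formal expansion of \cite{S24}. There $\xi=0$. By Theorem 9, its twelve series do not all converge absolutely, for any choice of $p$, $q$ and $t_j$ as above. So the question of their simultaneous convergence has a negative answer.

\medskip
$\bullet$ \, The $A_n$ series. We finally show that integral identities can be deduced from identities for infinite series, as asked in \cite{KS}. The identity obtained here is known \cite{Rains}; the point is its derivation.

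Let $n,m\ge1$ and $r=n+m$. Take parameters with
$$
\prod_{j=1}^ra_jb_j=(pq)^m,\qquad s^m=a_1\cdots a_r,\qquad a'_j=\frac s{a_j},\qquad b'_j=\frac{pq}{sb_j},
$$
such that all $a_j,b_j,a'_j,b'_j$ have modulus less than $1$. Put
$$
\Delta_n(z;a,b)=\frac{\prod_{i=1}^n\prod_{j=1}^r\Gamma(a_j/z_i)\Gamma(b_jz_i)}{\prod_{i\ne l}\Gamma(z_i/z_l)}.
$$
For $|Z|=1$, let $\mathcal K_n(Z;a,b)$ be $\omega^{n-1}/n!$ times the mean value of $\Delta_n$ over $|z_i|=1$, $z_1\cdots z_n=Z$. The transformation of Rains is
\begin{equation}
\mathcal K_n(Z;a,b)=\mathcal K_m(Z;a',b')\prod_{j,l=1}^r\Gamma(a_jb_l).
\label{rains}\end{equation}
For $m=1$ it is the $A_{n-1}$ elliptic beta integral. For $n=2$, $m=1$, $Z=1$ it is the univariate one.

On the side of series, for $z=(z_1,\dots,z_n)$ and $v=(v_1,\dots,v_m)$ put
\begin{multline*}
\Psi_M(z,v,b)=\sum_{\substack{\lambda\in\ZZ_{\ge0}^n\\ \lambda_1+\dots+\lambda_n=M}}\ \prod_{i<l}q^{\lambda_i}\frac{\theta(q^{\lambda_l-\lambda_i}z_l/z_i;p)}{\theta(z_l/z_i;p)}\\
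\times\prod_{i=1}^n\frac{\prod_{j=1}^r\theta(b_jz_i;p;q)_{\lambda_i}}{\prod_{j=1}^m\theta(v_jz_i;p;q)_{\lambda_i}\prod_{l=1}^n\theta(qz_i/z_l;p;q)_{\lambda_i}}.
\end{multline*}
Kajihara and Noumi \cite{KN} and Rosengren \cite[Theorem 3.1]{Ros} proved that
\begin{equation}
\Psi_M(z,v,b)=\Psi_M(v,z,b^{-1})\qquad\text{if}\quad\prod_jv_j=\prod_iz_i\prod_jb_j,
\label{knr}\end{equation}
where $b^{-1}=(1/b_j)_j$.

By continuity it suffices to prove \eqref{rains} for almost all parameters. So we assume (D) for both sides, and that the parameters are otherwise generic. Let $\phi_x(Z)=\theta(xZ;p)\theta(1/Z;q)$. By \eqref{test}, the symmetric function $f(z)=\phi_x(z_1\cdots z_n)\Delta_n(z;a,b)$ is balanced. Its decay vector is $(\mathrm{const}+\log|x|/P)(1,\dots,1)$. So Theorem 7 applies for large $|x|$. The $\xi$-poles are the points $q^\lambda p^\mu u$ with $u=(a_{j_1},\dots,a_{j_n})$ and $\lambda,\mu\in\ZZ_{\ge0}^n$.

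Points $u$ with repeated coordinates contribute nothing. To see this, let $D=\prod_i(1-u_i/z_i)$, and let $Y$ be the product of $z_i-z_l$ over the pairs $i<l$ with $j_i=j_l$. The functions $Df(q^\lambda z)/Y$ and $Df(p^\mu z)/Y$ are holomorphic at $u$, and $Df(z)/Y^2$ is holomorphic and nonzero there. By \eqref{bal}, the residue at $q^\lambda p^\mu u$ is the product of the first two values divided by the third. The first value changes sign under $\lambda_i\leftrightarrow\lambda_l$ when $j_i=j_l$. So the sum over $\lambda$ vanishes.

The other points give $n!$ equal terms \eqref{simple} for each subset $U\subset\{1,\dots,r\}$ with $n$ elements. With $Z_U=\prod_{j\in U}a_j$ we obtain
\begin{gather}
\omega\,I\big(\phi_x\,\mathcal K_n(\,\cdot\,;a,b)\big)=\sum_UC_UE_U\widetilde E_U,\label{blocks}\\
C_U=\phi_x(Z_U)\prod_{j\in U}\Big(\prod_{l\notin U}\Gamma(a_l/a_j)\prod_{l=1}^r\Gamma(a_jb_l)\Big),\notag\\
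E_U=\sum_{M=0}^\infty\frac{\phi_x(q^MZ_U)}{\phi_x(Z_U)}(-1)^Mq^{\binom{M+1}2}\,\Psi_M\big((a_j)_{j\in U},(pq/a_l)_{l\notin U},b\big).\notag
\end{gather}
The series $\widetilde E_U$ is given by the same formula with the same $\phi_x$, and with $p$ and $q$ interchanged elsewhere.

To check the formula for $E_U$, compute $\Delta_n(q^\lambda z)/\Delta_n(z)$ at $z=(a_j)_{j\in U}$ from \eqref{quasi} and \eqref{gamma}. The result is the summand of $\Psi_M$ multiplied by
$$
\prod_{i,l=1}^n\Big(-\frac{z_i}{z_l}\Big)^{\lambda_i}q^{\binom{\lambda_i+1}2}\ \prod_{i<l}\Big(-\frac{z_i}{z_l}\Big)^{\lambda_l-\lambda_i}q^{-\binom{\lambda_i-\lambda_l}2-\lambda_i}=(-1)^Mq^{\binom{M+1}2}.
$$

Now write \eqref{blocks} for $\mathcal K_m(\,\cdot\,;a',b')$, marking its ingredients with primes, and compare the terms for $U$ and its complement $U^c$. We have $Z'_{U^c}=Z_U$. The reflection formula gives $C_U=C'_{U^c}\prod_{j,l}\Gamma(a_jb_l)$. The sum $\Psi_M(z,v,b)$ is unchanged when $z$ is multiplied by a constant and $v$, $b$ are divided by it. So \eqref{knr} gives the two transformations of convergent infinite series
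$$
E_U=E'_{U^c},\qquad\widetilde E_U=\widetilde E'_{U^c}.
$$

Let $\mathcal D(Z)$ be the difference of the two sides of \eqref{rains}. We have shown that $I(\phi_x\mathcal D)=0$ for generic large $x$, and hence for all $x\in\CC^\times$. By the triple product identity, no Laurent coefficient of $\theta(xZ;p)$ in $x$ is zero. So all Fourier coefficients of $\theta(1/Z;q)\mathcal D(Z)$ vanish, and $\mathcal D=0$. This proves \eqref{rains}.

\end{document}
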